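# From periodic spectra to ratio limits for systems of equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Burris and Yeats proved that generating functions defined by systems of equations have eventually periodic supports. We prove a corresponding theorem for the coefficients. Under a periodicity hypothesis on the non-recursive constructions, every unlabelled specification has a modulus p such that, on each residue class, the counting sequence t(n) is either eventually zero, or eventually nondecreasing with t(n+p)/t(n) convergent. Nothing is assumed about the dependency digraph, the radius of convergence or the singularities. We also obtain ratio limits for weighted systems, and for all monadic second-order classes of trees, forests and unary functions. Finally, we show that closed-form asymptotics are impossible in this generality.

## 1. Introduction

### 1.1 Definitions

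Power series have nonnegative coefficients unless stated otherwise. We write F = Σ f(n)xⁿ, with f(n) = 0 for n < 0. The radius of convergence is ρ(F), and ⪯ is the coefficientwise order. The *spectrum* of F is {n : f(n) > 0}.

Call F **regular with step p** if on each residue class modulo p one of the following holds:

1. f(n)^{1/n} → 0;
2. f(n) > 0 eventually, and f(n+p)/f(n) has a limit in (0,∞).

For integer coefficients, the first alternative means that f(n) is eventually zero. Call F **monotone** if, for some p, we have f(n+p) ≥ f(n) for all large n. Both properties persist when p is replaced by a multiple.

A *system* is a finite list of equations yᵢ = τᵢ(x,y₁,…,y_k), where τᵢ is a term built from x, the variables, and operations. We consider two kinds.

- **Unlabelled systems.** The operations are +, ×, and the standard constructions Θ_J of [4, §5]. Here Θ is sequence (Seq), multiset (MSet), directed cycle or undirected cycle. The number of components is restricted to a nonempty set J of positive integers.
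- **Weighted systems.** An operation is substitution into a power series with nonnegative real coefficients and zero constant term. The series is either entire, in any number of variables, or univariate with positive radius. This includes the labelled constructions.

The *solution* (Tᵢ) is the limit of the iteration started at 0, and is the least nonnegative solution. We assume that its coefficients are finite. As in [4], we assume the system is reduced: no Tᵢ is zero. We also assume that each operation depends on all its arguments.

Write i → j if yⱼ occurs in τᵢ. An occurrence of a unary operation in τᵢ is *recursive* if its argument contains some yⱼ with j →* i. A system is **tame** if:

- every non-recursive occurrence of Θ_J has J eventually periodic;
- every non-recursive occurrence of a univariate series is regular.

Recursive occurrences are unrestricted. Every power series system y = G(x,y) with G entire is tame.

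### 1.2 Previous results

The main theorem of Bell, Burris and Yeats [4, §§3–5] concerns spectra. Coordinates on a cycle of the dependency digraph have periodic spectra. The other coordinates have eventually periodic spectra when the data in their equations are eventually periodic.

The authors call this a first step towards showing that every system built from standard components has well-behaved coefficients on arithmetic progressions [4, §4.1]. They suggest monotonicity as one such property [4, §1.2]. They pose the same problem for monadic second-order (MSO) classes of trees [4, §6.1].

The strongest results on coefficients that I know are the following.

- Asymptotics are known for linear polynomial systems (Berstel [6]). Under analytic hypotheses they are known for strongly connected nonlinear systems (Drmota, Lalley and Woods; see [8, Ch. VII] and [13]) and for single nonlinear equations with standard constructions [3].
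- Banderier and Drmota [1] obtain asymptotics on residue classes for positive polynomial systems with any dependency digraph. They extend this to entire systems whose singularities remain of algebraic type.
- Pivoteau and Salvy [12] obtain full expansions for *labelled* specifications whose dominant singularities are *algebraic-logarithmic*.
- Bell and Burris [2] show that exponentiation preserves ratio limits. Bell, Burris and Yeats [5] prove regularity for MSO classes of trees *of radius at least 1*.
- For MSO classes of unary functions, Gurevich and Shelah [9] prove that the spectrum is eventually periodic.

General systems combine Pólya operators, critically nested components and towers of essential singularities. To my knowledge, no ratio limit theorem was known for them.

### 1.3 New results

**Theorem 1.** Every coordinate T of the solution of a tame system is regular. If the system is unlabelled, there is a p such that on each residue class modulo p, either t(n) = 0 for all large n, or

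$$0<t(n)\le t(n+p)\ \text{ for all large } n,\qquad\text{and}\qquad \frac{t(n+p)}{t(n)}\ \text{ has a finite limit.}$$

In the unlabelled case, eventual periodicity of the spectrum is the part of this statement that records whether t(n) vanishes.

Tameness cannot be omitted, even when [4] gives a periodic spectrum. Take y = Seq_J(x+x) + xy with J = {k! : k ≥ 1}. Every t(n) = Σ_{j∈J, j≤n} 2ʲ with n ≥ 1 is positive, but t(n+p)/t(n) is unbounded for every p.

**Theorem 2.** Count structures up to isomorphism, allowing finitely many vertex colours. Every MSO class of rooted trees or forests has a regular and monotone generating function. Every MSO class of unary functions has a regular generating function.

One might hope to go further and find closed-form asymptotics on residue classes, as in [1, 6]. This is impossible.

**Theorem 3.** There are two non-recursive tame unlabelled specifications whose counting sequences a(n), b(n) are positive and have the following property: along every infinite arithmetic progression, every point of [0,∞] is a limit point of a(n)/b(n). Moreover:

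(a) On no infinite arithmetic progression are both sequences asymptotic to logarithmico-exponential functions.

(b) There is an MSO class of coloured rooted trees, with members of every size, in which the unlabelled probability of "the root is red" has every point of [0,1] as a limit point along every infinite arithmetic progression.

The proof of Theorem 1 uses no singularity analysis. Its main tool is Lemma 5, which combines three ideas: binomial smoothing, as in ratio theorems for random walks [7]; a pattern argument in the spirit of Kesten [11]; and differentiation of the generating function, as in [2].

## 2. A smoothing lemma

A sequence is *negligible* if it is O(e^{−δn}) for some δ > 0. Fix ρ ∈ (0,∞) and put f̂(n) = f(n)ρⁿ.

Call F **ρ-smooth with step p** if ρ(F) ≥ ρ and, for every ε > 0,

$$|\hat f(n)-\hat f(n-p)|\le \varepsilon\big(\hat f(n)+\hat f(n-p)\big)+\text{a negligible sequence}.$$

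The negligible sequence may depend on ε.

Call F **ρ-full** if there is a d ≥ 1 such that, for every n₀ in the spectrum, liminf f(n)^{1/n} ≥ 1/ρ along n₀ + dℕ.

**Lemma 4.**

(a) Smoothness passes from step p to multiples of p. It is preserved by sums and by changing finitely many coefficients. A series of radius greater than ρ is ρ-smooth with every step. A regular series with step p and radius at least ρ is ρ-smooth with step p.

(b) A ρ-smooth, ρ-full series is regular. If ρ < 1, it is also monotone.

(c) Let U be nonconstant, with u(m+n) ≥ u(m)u(n) for m,n ≥ 1. Then ρ(U) < ∞, and u(n)^{1/n} → 1/ρ(U) along the multiples of the gcd of the spectrum.

*Proof.* (a) The smoothness inequalities are equivalent to requiring, for every ε > 0, that f̂(n±p) ≤ (1+ε)f̂(n) plus a negligible sequence. This form can be iterated. The other assertions follow from the definitions.

(b) Take a step p divisible by d. On a class meeting the spectrum we have f̂(n) ≥ e^{−o(n)}, so negligible terms are o(f̂(n)). Hence f(n+p)/f(n) → ρ^{−p}.

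(c) This is Fekete's lemma. Fix m ≥ 1 in the spectrum. Every large multiple n of the gcd has the form km+r, with r in a fixed finite subset of the spectrum. Then u(n) ≥ u(m)ᵏu(r), so liminf u(n)^{1/n} ≥ u(m)^{1/m}. Take the supremum over m. ∎

Given ρ and p, put

$$\beta(x)=\tfrac12\big(1+(x/\rho)^p\big).$$

**Lemma 5.** Let A = (A₁,…,A_m) consist of ρ-smooth series with step p, and let Φ(z₁,…,z_m,w) have nonnegative coefficients. Suppose that, for some λ > 1, both

$$F=\Phi(A,\beta)\qquad\text{and}\qquad F^*=\Phi(\lambda A,\beta/2)$$

have radius at least ρ. Then F is ρ-smooth with step p.

*Proof.* Rescale so that ρ = 1, and discard any zero Aⱼ. Write

$$F=\sum_{u,k}\phi_{u,k}Q_{u,k},\qquad Q_{u,k}=A_1^{u_1}\cdots A_m^{u_m}\beta^k,$$

and put |u| = Σuⱼ. Fix ε ∈ (0,1).

*Choice of constants.* For C ∈ {A₁,…,A_m,β}, call l *rough for C* if

$$|c(l)-c(l-p)|>\varepsilon\big(c(l)+c(l-p)\big).$$

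Let E_C be the set of l ≥ 0 such that l or l+p is rough. Smoothness with ε/2 shows that c(l) is negligible on E_C. So there are s, L > 1 such that, for each of these finitely many C,

$$C(r)+\sum_{l\in E_C}c(l)s^l\le L\,C(r)\qquad(1/2\le r<1).\tag{1}$$

Choose η, γ > 0 with 2^γ = λ^{η/2}, so small that

$$(\eta+\gamma)p\le\varepsilon,\qquad L^{\eta+\gamma}\le s^{\varepsilon/2}.$$

Finally, choose r ∈ [1/2,1) with

$$\beta(r)\ge e^{-\varepsilon^2/4},\qquad r>e^{-\varepsilon^2\gamma/4},\qquad r>s^{-\varepsilon/2}.$$

For n > p, divide the pairs (u,k) into three ranges. Write Q = Q_{u,k}, with coefficients q(n).

*Range I: k ≥ γn.* Put $\pi_k(j)=2^{-k}\binom kj$. Then πₖ(j)+πₖ(j−1) = 2π_{k+1}(j), and

$$|\pi_k(j)-\pi_k(j-1)|=\frac{|k+1-2j|}{k+1}\big(\pi_k(j)+\pi_k(j-1)\big).$$

By Hoeffding's inequality, this is at most ε(πₖ(j)+πₖ(j−1)) + 2e^{−ε²k/2}. Convolve with the coefficients of Aᵘ, whose sum up to degree n is at most r^{−n}A(r)ᵘ. Since e^{−ε²k/4} ≤ β(r)ᵏ, we obtain

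$$|q(n)-q(n-p)|\le\varepsilon\big(q(n)+q(n-p)\big)+2e^{-\varepsilon^2\gamma n/4}r^{-n}Q(r).\tag{2}$$

*Range II: k < γn and |u| ≥ ηn.* Here λ^{|u|}2^{−k} ≥ λ^{ηn/2}. The total contribution of this range to f(n)+f(n−p) is therefore at most

$$\lambda^{-\eta n/2}\big(f^*(n)+f^*(n-p)\big),$$

which is negligible.

*Range III: k < γn and |u| < ηn.* Write Q = C₁⋯C_N with each Cᵢ ∈ {A₁,…,A_m,β}. Then N ≤ (η+γ)n, so Np ≤ εn. Since n > p, we may assume N ≥ 1.

Let qᵢ denote the coefficients of the product with Cᵢ omitted. The product rule gives

$$\sum_{i,l}l\,c_i(l)q_i(n-l)=nq(n),\qquad \sum_{i,l}l\,c_i(l-p)q_i(n-l)=(n-p+Np)\,q(n-p).$$

Subtracting,

$$n\big(q(n)-q(n-p)\big)=(N-1)p\,q(n-p)+\sum_{i,l}l\big(c_i(l)-c_i(l-p)\big)q_i(n-l).\tag{3}$$

The first term on the right is at most εn q(n−p). The terms with l not rough for Cᵢ contribute at most 2εn(q(n)+q(n−p)) in absolute value.

To bound the rough terms, for ℓ ∈ ℕᴺ put

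$$\omega(\ell)=\prod_i c_i(\ell_i),\qquad R(\ell)=\sum_{i:\ \ell_i\in E_{C_i}}\ell_i .$$

The rough terms contribute at most

$$\sum_{|\ell|=n}R(\ell)\omega(\ell)+\sum_{|\ell|=n-p}\big(R(\ell)+Np\big)\omega(\ell)\le 2\varepsilon n\big(q(n)+q(n-p)\big)+nW,$$

where W is the sum of ω(ℓ) over all ℓ with |ℓ| ≤ n and R(ℓ) > εn. By (1),

$$W\le r^{-n}s^{-\varepsilon n}\sum_\ell\omega(\ell)r^{|\ell|}s^{R(\ell)}\le r^{-n}s^{-\varepsilon n}L^NQ(r).$$

Thus (3) gives

$$|q(n)-q(n-p)|\le5\varepsilon\big(q(n)+q(n-p)\big)+s^{-\varepsilon n/2}r^{-n}Q(r).\tag{4}$$

Multiply (2) and (4) by φ_{u,k} and sum over their ranges. Since Σφ_{u,k}Q_{u,k}(r) = F(r) < ∞, the error terms sum to a negligible sequence. As ε was arbitrary, F is smooth. ∎

## 3. Closure properties

A *section* of a series is its restriction to one residue class of exponents. In bounds of the form F ⪰ cxᵉG, c denotes some positive constant and e some nonnegative integer.

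**Lemma 6.** Let Φ be entire with nonnegative coefficients. If A₁,…,A_m are ρ-smooth, so is Φ(A). If they are regular, so is Φ(A).

*Proof.* The first assertion is Lemma 5, with Φ independent of w.

For the second, take a common step p. Replacing each variable by a sum of variables, we may assume that each Aⱼ is nonzero and supported on one class modulo p. Each section of Φ(A) modulo p is then Ψ(A) for a subseries Ψ of Φ.

If all the Aⱼ occurring in Ψ are entire, so is Ψ(A). Otherwise let ρ be their least radius, attained by Aⱼ. Then Ψ(A) is ρ-smooth by the first assertion. It is ρ-full because it is supported on one class and dominates some cxᵉAⱼ. Apply Lemma 4(b). ∎

**Lemma 7.** Let B ≠ 0 be regular with B(0) = 0, and put ρ = sup{r : B(r) < 1}. Let ψ = Σ_{k≥0} ψₖzᵏ have ψₖ > 0 and ψ_{k+1}/ψₖ → 1. Then ψ(B) is ρ-smooth and ρ-full.

Consequently, if φ and A are regular and A(0) = 0, then φ(A) is regular.

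*Proof.* We have 0 < ρ < ∞ and B(ρ) ≤ 1, and ψ(B) has radius at least ρ.

For 0 < θ < 1 we have ψ(B) ⪰ c/(1−θB). The coefficients of 1/(1−θB) are supermultiplicative, by concatenation of compositions. Its radius tends to ρ as θ → 1, since B(r) > 1 for r > ρ. Lemma 4(c) now gives fullness.

If B is a monomial, smoothness is immediate. Otherwise we can choose p so that B is ρ-smooth with step p and its spectrum contains two numbers a and a+p. If ρ(B) > ρ, take the difference of any two exponents. If ρ(B) = ρ, take a step of regularity.

For small κ > 0, write B = B₁ + κxᵃβ with B₁ ⪰ 0. Apply Lemma 5 to ψ(z₁+z₂w), with inputs B₁ and κxᵃ. Its hypothesis holds because

$$\lambda\big(B(\rho)-\kappa\rho^a/2\big)<1$$

for λ close to 1.

Finally, a regular φ is an entire series plus finitely many series zᵃψ(czᵖ), with ψ as above. The last assertion follows from Lemmas 4(b) and 6. ∎

We next recall the standard constructions; see [8, Ch. I]. For A ∈ xℕ[[x]], we have Θ_J(A) = Z_J(A(x),A(x²),…). Here Z_J is the sum, over j ∈ J, of the cycle indices of the trivial, symmetric, cyclic or dihedral groups of degree j. In particular,

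$$\sum_{j\in J}A^j/j!\ \preceq\ \Theta_J(A)\ \preceq\ \sum_{j\in J}A^j.\tag{5}$$

Put H_A(x,z) = Z_J(z,A(x²),A(x³),…). This series contains the monomial zʲ for every j ∈ J. For multisets,

$$H_A(x,z)\preceq\exp\Big(z+\sum_{m\ge2}A(x^m)/m\Big).\tag{6}$$

For either kind of cycle,

$$H_A(x,z)=c\sum_{j\in J}\frac{z^j}{j}+R_0(x)+zR_1(x)+z^2R_2(x),\qquad c\in\{1,\tfrac12\}.\tag{7}$$

The Rᵢ come from nontrivial rotations and from reflections. Each is dominated by 1/(1−A(x²)) + Σ_{m≥2} log(1/(1−A(xᵐ))). Hence each converges at every r < 1 with A(r²) < 1.

A series is monotone exactly when it has the form F₀ + F₁/(1−xᵖ), with F₀, F₁ ⪰ 0 and F₀ a polynomial. So sums and products of monotone series are monotone.

**Lemma 8.** Let A ∈ xℕ[[x]] be nonzero and regular, and let J be eventually periodic. Then F = Θ_J(A) is regular. If A is also monotone, so is F.

*Proof.* Regard A as counting a class of objects. By additivity in J, it suffices to treat J = {j} and J = j₀+hℕ.

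Let J = {j}. Then F is a polynomial with nonnegative coefficients in the regular series A(xᵐ), so it is regular.

If A is monotone, choose an injection ι on the objects of size at least n₀ that raises size by p. A j-tuple of large total size has k ≥ 1 entries of size at least n₀. Apply ι^{j!/k} to each of these entries. This map is injective, commutes with permutations of positions, and raises size by j!p. It induces an injection on orbits, so F is monotone.

Now let J = j₀+hℕ, and fix an object α, of size s. For sequences and multisets, adding h copies of α proves monotonicity. Sequences are regular by Lemma 7. Three cases remain.

*Cycles.* If A = xˢ, then F = x^{sj₀}/(1−x^{sh}). Otherwise ρ = sup{r : A(r) < 1} is less than 1. With ψ(z) = Σ zᵏ/(j₀+hk), we have

$$\sum_{j\in J}A^j/j=A^{j_0}\psi(A^h).$$

This series is ρ-smooth by Lemmas 6 and 7. It is ρ-full, since multiplication by any series preserves fullness. The Rᵢ in (7) have radius greater than ρ, so F is ρ-smooth. By (5) and (7), F has the same spectrum as the displayed series and dominates half of it. Thus F is ρ-full, and Lemma 4(b) gives both conclusions.

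*Multisets with ρ = ρ(A) < 1.* Apply Lemma 5 to H_A, with inputs x and A and with λρ < √ρ. By (6), F is ρ-smooth.

Let p be a step of regularity of A, and let A₀ be a section modulo p of radius ρ. Any n₀ in the spectrum of F lies in the spectrum of Aʲ for some j ∈ J. Since j+hp ∈ J, (5) gives

$$F\succeq c\,x^{n_0}A_0^{hp}\succeq c'x^eA_0.$$

The last series is supported on the class of n₀ modulo p. So F is ρ-full, hence regular.

*Multisets with ρ(A) ≥ 1.* For h = 1 this case is in [5]; we give a direct proof for all h.

If there are finitely many objects, of sizes sᵢ, then apart from finitely many terms F is a nonnegative polynomial times ∏(1−x^{hsᵢ})^{−1}. This is regular. So assume there are infinitely many objects.

Let 𝒳 consist of the multisets counted by F that have exactly j₀ parts or fewer than h copies of α. Let ξ(n) count its members of size n. Removing copies of α in groups of h shows that

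$$f(n)=\sum_{k\ge0}\xi(n-khs).\tag{8}$$

On each class modulo hs that meets the spectrum, f(n) grows faster than any polynomial. Indeed, fix a multiset with size in that class, and fix d objects other than α. Add hs·kᵢ copies of the i-th object, where 0 ≤ kᵢ ≤ cn, and fill up to size n with copies of α. For small c this gives f(n) ≥ (cn)ᵈ.

Take a step p of A divisible by hs. All ratio limits of A equal 1, because its coefficients are integers and ρ(A) ≥ 1. Fix a positive multiple g of p, and choose K > 2g+s such that a(k) ≤ 2a(k−g) for k ≥ K.

Call objects of size at least K *large*. There is an at most two-to-one map δ ↦ δ′ from large objects to objects that lowers size by g. Neither δ nor δ′ is α, and |δ| ≤ 2|δ′|.

Let D(μ) be the total size of the distinct parts of a multiset μ. Let D₀ be the total size of all non-large objects. Multisets with D(μ) < 2D₀ use a fixed finite set of objects, so there are n^{O(1)} of them of size n.

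Consider any other μ ∈ 𝒳 of size n. For each distinct large part δ of μ, send weight |δ|/D(μ) to the multiset ν ∈ 𝒳 obtained by replacing one copy of δ with δ′. Each such μ sends total weight at least 1/2.

Since D(ν) ≤ 2D(μ), each weight sent is at most 4|δ′|/D(ν). The pair (ν,δ) determines μ, so each ν receives total weight at most 8. Therefore

$$\xi(n)\le16\,\xi(n-g)+n^{O_g(1)}.$$

Sum over g = p, 2p, …, Lp and use (8) to get Lξ(n) ≤ 16f(n) + n^{O_L(1)}. As L is arbitrary,

$$f(n)-f(n-hs)=\xi(n)=o(f(n))$$

on every class meeting the spectrum. So F is regular. ∎

## 4. Nonlinear components

**Proposition 9.** Let A₁,…,A_m be nonzero regular series with zero constant term. Let T = (Tᵢ) be the least solution of y = G(x,A(x),y), where G(x,z,y) ⪰ 0 and G(0,0,0) = 0. Assume that:

- the dependency digraph on y is strongly connected;
- some monomial of G has degree at least 2 in y;
- every z_l occurs in G;
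- every Tᵢ is nonzero and has positive radius.

Then the Tᵢ have a common finite radius ρ and are ρ-full, and all Tᵢ(ρ) and A_l(ρ) are finite. If in addition

$$G\big(\lambda_0\rho,\lambda_0A(\rho),T(\rho)\big)<\infty\quad\text{for some }\lambda_0>1,\tag{9}$$

then every Tᵢ is ρ-smooth.

*Proof.* Following paths in the digraph gives bounds

$$T_i\succeq cx^eT_j,\qquad T_i\succeq cx^eA_l,\qquad T_i\succeq cx^eT_i^2,$$

where c and e vary from one bound to the next. The first gives a common radius ρ. With c and e from the third, cxᵉTᵢ has supermultiplicative coefficients. Lemma 4(c) then gives ρ < ∞ and fullness.

The third bound also gives Tᵢ(r) ≤ 1/(crᵉ) for r < ρ. So Tᵢ(ρ) is finite, and A_l(ρ) is finite by the second bound.

Now assume (9). We will express T in the form required by Lemma 5. By fullness, we can choose a common step p of the A_l such that the spectrum of each Tᵢ contains two numbers aᵢ and aᵢ+p. Choose N so that these coefficients are already positive in the N-th iterate from 0.

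Let A_l⁰ consist of the terms of A_l of degree at most max(aᵢ+p). Replace G(x,z,y) by G(x,A⁰(x)+z,y), and replace A by A−A⁰, dropping any zero inputs. This preserves the iterates, and it preserves (9) with a smaller λ₀.

Let H be the N-fold iterate of G in y. For some κ > 0 we now have Hᵢ(x,0,0) ⪰ κx^{aᵢ}β(x). Therefore

$$\widetilde H_i(x,z,w,y)=H_i(x,z,y)-\kappa x^{a_i}\beta(x)+\kappa x^{a_i}w$$

has nonnegative coefficients. Let Φ(x,z,w) be the limit of the iteration of y = H̃(x,z,w,y) from 0. Substituting z = A and w = β in this iteration shows that T = Φ(x,A,β).

Put τ = T(ρ), and choose σ with

$$0<\tau_i-\kappa\rho^{a_i}/2<\sigma_i<\tau_i.$$

The map G(ρ,A(ρ),·) fixes τ, and each of its coordinates is a nonconstant series with nonnegative coefficients. It therefore maps ∏[0,τᵢ) into itself.

By (9), G(λρ,λA(ρ),y) is continuous for (λ,y) ∈ [1,λ₀] × ∏[0,τᵢ]. Applying continuity N times gives Hᵢ(λρ,λA(ρ),σ) < τᵢ for some λ > 1 and all i. Since β(λρ) ≥ 1,

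$$\widetilde H_i\big(\lambda\rho,\lambda A(\rho),\tfrac12,\sigma\big)\le\tau_i-\kappa\rho^{a_i}/2<\sigma_i.$$

All iterates at this point are thus bounded by σ, so Φ(λρ,λA(ρ),1/2) ≤ σ. Lemma 5, with inputs x and A, shows that each Tᵢ is ρ-smooth. ∎

## 5. Proof of Theorem 1

Introduce a variable for each occurrence of a subterm. Every equation is then yᵢ = x, or yᵢ = yⱼ, or one operation applied to variables. The original coordinates of the least solution are unchanged. A unary operation is recursive exactly when its variable lies on a directed cycle.

**The radii are positive.** Write the system as y = My + E(y), where the constant nonnegative matrix M is the linear part in y at the origin. For Θ_J, the linear part is the term j = 1, if present.

Suppose M has spectral radius Λ ≥ 1, and let v ≠ 0 be a nonnegative left eigenvector for Λ. From vT = ΛvT + vE(T) we get vE(T) = 0. The iterates satisfy Y⁽ⁿ⁾ ⪯ T, so vY⁽ⁿ⁺¹⁾ = ΛvY⁽ⁿ⁾. This gives vT = 0, contradicting reducedness. Hence Λ < 1.

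Choose a positive vector w with w = Mw + (2,…,2). If an iterate satisfies Y(r) ≤ rw, then Eᵢ(Y)(r) ≤ r + O(r²), using (5) in the unlabelled case. For small r this is at most 2r. By induction, T(r) ≤ rw.

We now treat the strong components K in order, so that all coordinates outside K on which K depends have already been treated. If K contains no cycle, tameness and the results of Section 3 apply directly.

Suppose K contains a cycle. Replace the outside variables occurring in its equations by their values A_l. Replace each Θ_J(yⱼ) in these equations by H_{Tⱼ}(x,yⱼ); here necessarily j ∈ K. We obtain a power series system y = G(x,A,y) with the same digraph on K.

The tuple T_K solves this system, and the iterates of this system dominate the original iterates. So T_K is its least solution.

**Linear case.** Suppose G has degree at most 1 in y. Then every unary operation in K is a scalar multiplication. The system is y = B + Cy, where the entries of B and C are entire functions of A, hence regular. In the unlabelled case they are polynomials in A over ℕ, hence also monotone.

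The matrix C(0) is a principal submatrix of M, so T_K = Σₙ CⁿB, and ΣₙCⁿ has finite coefficients. By Kleene's elimination of one index at a time, the entries of ΣₙCⁿ are obtained from those of C by sums, products, and operations S ↦ 1/(1−S) with S(0) < 1.

These operations preserve regularity by Lemmas 6 and 7. For the last one, apply Lemma 7 to (S−S(0))/(1−S(0)). In the unlabelled case S(0) = 0, and Lemma 8 gives monotonicity.

**Nonlinear case.** The first part of Proposition 9 applies. In the unlabelled case ρ < 1, because Tᵢ has infinitely many positive integer coefficients and Tᵢ(ρ) < ∞. We check (9) for each equation, taking λ₀ρ < √ρ in the unlabelled case.

- For an entire operation, (9) is automatic.
- A univariate series or Seq_J applied to yⱼ involves neither x nor z. Its value in (9) is Tᵢ(ρ), which is finite.
- For multisets, use (6).
- For cycles with J finite, H_{Tⱼ} is a polynomial in yⱼ and in series of radius at least √ρ.
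- For cycles with J infinite, (7) gives Σ_{n∈J} Tⱼ(ρ)ⁿ/n < ∞. Hence Tⱼ(ρ) ≤ 1, so Tⱼ(r²) < 1 for r < √ρ. The remainders in (7) therefore converge at λ₀ρ.

Thus every Tᵢ with i ∈ K is ρ-smooth and ρ-full. By Lemma 4(b) it is regular, and in the unlabelled case monotone. Taking a common multiple of the steps completes the proof. ∎

## 6. Proof of Theorem 2

We use the standard composition facts for MSO logic; see [4, §6.3] and [13]. For a fixed quantifier rank there are finitely many types. The type of a disjoint union is determined by the number of components of each type, counted up to a threshold. The type of a tree is determined by its root colour and the type of the forest below the root.

**Trees and forests.** These facts give Compton's equations for the types of trees:

$$T_i=x\sum_S\prod_j\operatorname{MSet}_{S_j}(T_j).$$

The sum is finite. Each Sⱼ is a singleton or a final segment of the positive integers, and factors with Sⱼ = {0} are omitted. This is a tame unlabelled system whose iterates count trees of bounded height. An MSO class of trees or forests is counted by a finite sum of the Tᵢ, or of such products. Theorem 1 applies.

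**Unary functions.** By the fact about disjoint unions and Lemmas 6 and 8, it suffices to treat connected unary functions. These are necklaces, that is, nonempty words up to rotation, whose letters are coloured rooted trees. The size of a word is the total size of its letters.

Call a set L of words *recognizable* if L = h⁻¹(h(L)) for a morphism h to a finite monoid 𝓜 whose fibres on letters are MSO classes of trees. The words representing an MSO class form a recognizable set. To see this, let h(w) be the type, of sufficiently high rank, of the structure obtained by joining the roots of the letters into a marked path.

Let L be recognizable and closed under rotation, with N(n) necklaces of size n. Let v_d(n) count the nonempty words u of size n with uᵈ ∈ L, each weighted by the size of its first letter. Then

$$V_d(x)=\sum_{(\mu\nu)^d\in h(L)}xT_\mu'(x)W_\nu(x),$$

where T_μ counts letters of image μ and W_ν counts words of image ν. Apart from the empty word, the W_ν are specified by a linear system over the T_μ. So every V_d is regular, by Theorem 1 and Lemma 6.

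A necklace of size n that is the s-th power of a primitive word contributes n/s to v_d(n/d) if d divides s, and contributes nothing otherwise. With φ denoting Euler's function, this gives

$$nN(n)=\sum_{d\mid n}\varphi(d)\,v_d(n/d).\tag{10}$$

Fix a residue class modulo a step p of V₁. It suffices to show that the corresponding section of ΣN(n)xⁿ is regular. By regularity of V₁ there are two cases.

*Case 1: v₁(n)^{1/n} tends to a limit greater than 1 on the class.* Suppose k words counted by v_d(n/d) have the same image under h. Their kᵈ products of length d are distinct words of size n in L. Hence

$$v_d(n/d)\le n\,|\mathcal M|\,v_1(n)^{1/2}\qquad(d\ge2).$$

By (10), N(n) ∼ v₁(n)/n on the class, which gives the ratio limit.

*Case 2: v₁(n) ≤ e^{o(n)} on the class.* Choose d₀, and a positive multiple π of p, such that μ^{d+π} = μᵈ for all μ ∈ 𝓜 and d ≥ d₀.

Suppose uᵈ ∈ L has size in the class, with d ≥ d₀, and let h(u′) = h(u). If uu′ ≠ u′u, then uᵈ{uu′,u′u}^{kπ} consists of 2^{kπ} words of L. They have a common size O(k), which lies in the class. This contradicts the bound on v₁. So u′ commutes with u, and both are powers of the same primitive word.

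Since 𝓜 is finite, all such uᵈ are powers of finitely many primitive words. The necklaces of L represented by powers of these words have an eventually periodic counting sequence, which is regular.

Removing these necklaces leaves a recognizable set. For this set, all terms of (10) with d ≥ d₀ vanish on our class. There nN(n) is the coefficient of the regular series Σ_{d<d₀} φ(d)V_d(xᵈ), with the V_d formed from the new set. Dividing the n-th coefficient by n preserves regularity. ∎

## 7. Proof of Theorem 3

Write Exp(C) = exp(Σ_{m≥1} C(xᵐ)/m) = 1 + MSet(C). Put

$$P(x)=\prod_{n\ge1}(1-x^n)^{-1},\qquad \chi(x)=\prod_{n\ge1}(1-x^{2n-1})=\frac{P(x^2)}{P(x)}.$$

We use Jacobi's triple product and the modular transformation of P; see [14, Chs. 2 and 5]. The transformation gives

$$\chi(e^{-s})\sim\sqrt2\,e^{-\pi^2/(12s)}\qquad(s\to0,\ |\arg s|\le\pi/4).\tag{11}$$

### The construction

Let P₁ count partitions into parts congruent to ±2, ±3, ±4, ±5 modulo 16. Let P₂ count partitions into parts congruent to ±1, ±4, ±6, ±7 modulo 16. The triple product gives

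$$\chi(x)=P(x^4)\sum_{k\in\mathbb Z}(-1)^kx^{2k^2+k},$$

$$P_1(y)=P(y^2)\sum_{j\in\mathbb Z}y^{4j^2+j},\qquad P_2(y)=P(y^2)\sum_{j\in\mathbb Z}y^{4j^2-3j}.$$

Separating k = 2j from k = 2j−1 yields the classical dissection χ(x) = P₁(x²) − xP₂(x²). Define

$$C=xP_1(x^2)+x^4P_2(x^4),\qquad D=x^2P_2(x^2)+x^2P_1(x^4),$$

$$U=xP\operatorname{Exp}(C),\qquad V=xP\operatorname{Exp}(D),$$

$$A=\operatorname{Exp}(U),\qquad B=\operatorname{Exp}(V).$$

All six series have radius 1. Each factor Pᵢ(xᵏ), like P, counts multisets of paths with sizes in a periodic set. So A−1 and B−1 have non-recursive tame unlabelled specifications. The dissection gives

$$C(x)-D(x)=x\chi(x)-x^2\chi(x^2).$$

### Step 1: a small oscillation

For x = e^{−t}, put

$$g(t)=\log\frac{U(x)}{V(x)}=\sum_{m\ge1}\frac{(C-D)(e^{-mt})}{m}.$$

We claim that g is bounded on (0,∞), and that each of the inequalities

$$g(t)>e^{-1/(2t)},\qquad g(t)<-e^{-1/(2t)}\tag{12}$$

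holds for arbitrarily small t > 0.

Let E(s) = e^{−s}χ(e^{−s}). Put ϕ(s) = (E(s)−E(2s))/s for s > 0, and ϕ(s) = 0 for s ≤ 0. By (11) and Cauchy's estimates, ϕ is a Schwartz function whose derivatives all vanish at 0. Also ∫ϕ = 0, by scale invariance of ds/s.

Poisson summation gives, for u > 0,

$$G(u):=g(1/u)=\frac1u\sum_{m\in\mathbb Z}\phi(m/u)=\sum_{k\ne0}\widehat\phi(ku).$$

Thus g(t) → 0 as t → 0. As t → ∞ we have g(t) ∼ e^{−t}. So g is bounded and is not identically zero.

For every j ≥ 1, absolute convergence and Fourier inversion give

$$\int_0^\infty u^{2j}G(u)\,du=\zeta(2j+1)\int_{\mathbb R}v^{2j}\widehat\phi(v)\,dv=0,$$

because ϕ^{(2j)}(0) = 0. Let G₊ and G₋ be the positive and negative parts of G. The symmetric measures u²G₊(|u|)du and u²G₋(|u|)du therefore have the same finite moments of every order.

If either inequality in (12) failed for all small t, one of these measures would have a finite exponential moment. Such a measure is determined by its moments. The two measures would then coincide, forcing G = 0. This contradiction proves the claim.

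### Step 2: amplification

We have U−V = V(e^g−1), with g bounded. Moreover, V(xᵐ) ≤ x^{m−2}V(x²) for m ≥ 2, and V(x²) ≤ χ(x)V(x). Hence, as t → 0,

$$\log\frac{A(x)}{B(x)}=\sum_{m\ge1}\frac{(U-V)(x^m)}{m}=V(x)\Big(e^{g(t)}-1+O\big(\chi(x)\log(1/t)\big)\Big).$$

Since π²/12 > 1/2, (11) shows that the error inside the parentheses is o(e^{−1/(2t)}). Also V(x) ≥ xP(x) ≥ x/χ(x), so V(x)e^{−1/(2t)} → ∞. By (12), both A(x)/B(x) and B(x)/A(x) are unbounded as x → 1⁻.

### Step 3: the coefficients

Both U and V contain the term x, so a(n) and b(n) are positive and nondecreasing. A bound a(n) ≤ Kb(n) for all n would give A(x) ≤ KB(x), and likewise with A and B exchanged. Thus

$$\liminf\frac{a(n)}{b(n)}=0,\qquad\limsup\frac{a(n)}{b(n)}=\infty.$$

By Theorem 1 and ρ(A) = 1, we have a(n+p)/a(n) → 1 for some p. Since a(n) is nondecreasing, a(n+1)/a(n) → 1. The same holds for b.

So log(a(n)/b(n)) is unbounded in both directions, and its increments tend to 0. Both properties pass to every infinite arithmetic progression, and together they make every real number a limit point. This proves the first assertion of the theorem.

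A quotient of eventually positive logarithmico-exponential functions has a limit in [0,∞] by Hardy's theorem [10]. This gives (a).

For (b), each summand xʲPᵢ(xᵏ) of C or D counts trees of the following form: a path of j vertices, whose last vertex carries a multiset of paths with sizes in prescribed residue classes. A tree counted by U is a root carrying a multiset of paths and C-trees. A tree counted by V is defined in the same way from D. Use different colours for the different roles. All these classes are then MSO-definable, since MSO logic can express the length of a path modulo a fixed integer.

Take the class of trees that consist of a red root over a multiset of U-trees, or a blue root over a multiset of V-trees. At size n+1, the probability of a red root is a(n)/(a(n)+b(n)). Assertion (b) follows. ∎
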